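# A short proof of the nodal upper bound on Denjoy–Carleman manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of L. Li's upper bound for nodal sets of Laplace eigenfunctions on Denjoy–Carleman manifolds, with the same exponents. One application of the maximum principle replaces the iterated elliptic estimates, and an induction on one scalar inequality replaces the stopping tree. The proof also shows that the moderate growth hypothesis on the weight is unnecessary.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold without boundary, of dimension $n\ge2$, and put $d=n+1$. Let $\phi\not\equiv0$ be a real solution of $-\Delta_g\phi=\lambda\phi$ with $\lambda\ge1$. We write $Z_f$ for the zero set of a function $f$.

### Two quoted results

For a function $u$ and a closed cube $Q\subset\mathbb R^d$, the doubling index is
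$$
N(Q)=\sup_{x\in Q,\ 0<r<\operatorname{diam}Q}\ \log\frac{\sup_{B(x,10dr)}|u|}{\sup_{B(x,r)}|u|}.
$$
Clearly $N(q)\le N(Q)$ if $q\subset Q$. Some authors use the factor $2$ in place of $10d$; our proof works unchanged with either convention.

**Theorem A** (Logunov [Lo, Theorem 5.1]; for divergence form see [GR, Theorem 4.1]). *There are an integer $B_0\ge2$ and a number $c_0\in(0,1)$, depending only on $d$, with the following property. Let $A$ be a smooth, symmetric, uniformly positive definite matrix field on a ball $\Omega\subset\mathbb R^d$ centred at $0$, with $A(0)=I$. Then there are $R_0>0$ and $N_0\ge1$ such that, for every nonzero solution of $\operatorname{div}(A\nabla u)=0$ in $\Omega$ and every cube $Q\subset B(0,R_0)$, at most $\frac12B_0^{d-1}$ of the $B_0^d$ equal subcubes $q$ of $Q$ satisfy*
$$N(q)>\max\{N(Q)/(1+c_0),\,N_0\}.$$

**Theorem B** (Donnelly–Fefferman [DF, Theorem 4.2]). *There are $C,r_0>0$, depending only on $(M,g)$, such that for all $x\in M$ and $0<r\le r_0$,*
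$$\sup_{B_g(x,2r)}|\phi|\le e^{C\sqrt\lambda}\sup_{B_g(x,r)}|\phi|.$$

Apart from textbook facts, these are the only results we quote. Both are also used in [Li], whose theorem is stated in terms of $B_0$ and $c_0$. Neither involves nodal measure or Denjoy–Carleman regularity.

Fix any pair $(B_0,c_0)$ for which Theorem A holds, and put
$$G(p)=\tfrac12+\left(B_0-\tfrac12\right)(1+c_0)^{-p}.$$

### The theorem

**Theorem 1.** *Let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing. Suppose that every point of $M$ lies in a chart in which, for some constant $C$,*
$$
|\partial^\alpha g_{ij}|\le k!\,(C\omega(k))^k,\qquad k=|\alpha|\ge1. \tag{1}
$$
*Let $p\ge1$ and $0\le\theta\le1$ satisfy $G(p)\le B_0^\theta$. Then*
$$
\mathcal H_g^{n-1}(Z_\phi)\le C\lambda^{p/2}S(\sqrt\lambda),
\qquad\text{where}\quad S(T)=\sup_{1\le t\le T}\frac{\omega(t)^\theta}{t^{p-1}}, \tag{2}
$$
*with $C$ independent of $\lambda$ and $\phi$.*

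### Earlier work

Yau conjectured the upper bound $C\sqrt\lambda$, and Donnelly and Fefferman [DF] proved it for analytic metrics. For smooth metrics Logunov [Lo] proved a polynomial bound. Smooth counterexamples to the conjectured upper bound were recently announced in [O].

Let $(\mathcal M_k)$ be a nondecreasing log-convex sequence with $\mathcal M_0=1$. The sequence $\log\mathcal M_k$ is convex and vanishes at $0$, so
$$\omega(t)=\mathcal M_{\lceil t\rceil}^{1/\lceil t\rceil}\ge1$$
is nondecreasing. By definition, metrics in the Denjoy–Carleman class $C^{\mathcal M}$ satisfy (1) with this $\omega$. Assuming also *moderate growth*, $\mathcal M_{j+k}\le H^{j+k}\mathcal M_j\mathcal M_k$, Hezari [He] proved the bound $C\sqrt\lambda\,\omega(\sqrt\lambda)$.

The best known result is due to Li [Li, Theorem 2.3], who proved (2) under the same assumptions. Theorem 1 therefore contains Li's main theorem. Its Gevrey and quasianalytic cases are recovered in Section 5.

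### What is new

Like Li, we prove a linear nodal estimate on small cubes and pass to large cubes with Theorem A. The argument is simplified in three ways.

1. **No iteration of elliptic estimates.** A weighted sum of the squares of all derivatives up to order $m$ is a subsolution. The maximum principle then replaces the Caccioppoli iteration, the multi-index recursion and the Sobolev embedding of [Li, Lemma 3.2].
2. **No stopping tree.** A short induction proves the single inequality (7) below. It replaces the labelled tree, the two-sided control of its terminal cubes and the weighted summation of [Li, Lemmas 3.4 and 3.5].
3. **No calculus of weight sequences.** The largest normalized nodal measure, as a function of the doubling index, automatically satisfies a doubling inequality. So $\omega$ need not satisfy one. This removes hypotheses (iv) and (v) of [Li], and log-convexity is weakened to monotonicity of $\omega$.

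Several ideas are borrowed. Lemma 2 is an instance of Bernstein's technique; see [Ko] for its use in proving analyticity. Counting zeros on lines by Rolle's theorem follows [IK, He]. Using lines through finitely many points is the idea of Camliyurt, Kukavica and Li [CKL, Lemma 3.4], and we prove the version we need. The recursion (6) is Logunov's [Lo, Section 6], with the side length kept as a second variable.

## 2. Derivative bounds from the maximum principle

We write $D^ku$ for the full tensor of $k$th partial derivatives and $|\cdot|$ for the Euclidean norm of a tensor.

**Lemma 2.** *Let $m\ge1$. Let $u$ and the symmetric matrix field $A$ be smooth on the closed unit ball, with $Lu:=\operatorname{div}(A\nabla u)=0$. Suppose that $A\ge K^{-1}I$ and $|D^jA|\le Kj!$ for $0\le j\le m+1$. Then*
$$|D^mu|\le C_0^m\,m!\sup_{B(0,1)}|u|\quad\text{on }B(0,\tfrac12),$$
*where $C_0\ge1$ depends only on $d$ and $K$.*

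*Proof.* Here $C$ depends only on $d$ and $K$. For $\eta\in(0,\frac12]$ put
$$h=\frac{\eta(1-|x|^2)}{m+1},\qquad u_k=h^k|D^ku|,\qquad \Phi=\sum_{k=0}^m u_k^2 .$$
We show that $L\Phi\ge0$ when $\eta$ is small.

Let $1\le k\le m$ and $w=D^ku$. Expand $D^k\operatorname{div}(A\nabla u)=0$ by Leibniz's rule. The terms in which $D^k$ falls entirely on $u$ form $Lw$. Bounding the others gives
$$|Lw|\le C\sum_{j=1}^{k+1}\binom{k+1}{j}|D^jA|\,|D^{k+2-j}u|
\le C\sum_{j=1}^{k+1}(m+1)^j|D^{k+2-j}u|.$$
Since $h$, $|\nabla h|$ and $|Lh|$ are at most $C\eta/(m+1)$, we have
$$|\nabla h^{2k}|\le C\eta h^{2k-1},\qquad |Lh^{2k}|\le C\eta^2h^{2k-2}.$$
The product rule and ellipticity give
$$L(h^{2k}|w|^2)\ge h^{2k}\Big(\frac2K|Dw|^2-2|w||Lw|\Big)-C|\nabla h^{2k}||w||Dw|-|Lh^{2k}||w|^2 .$$
Multiply by $h^2$, insert the preceding bounds, and use $(m+1)h\le\eta$. We obtain
$$h^2L(u_k^2)\ge\frac2Ku_{k+1}^2-C\sum_{j=1}^{k+1}\eta^j\,u_k\,u_{k+2-j}.$$
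The two terms containing derivatives of $h^{2k}$ have been absorbed into the terms $j=1$ and $j=2$. For $k=0$ we simply have $h^2L(u_0^2)\ge\frac2Ku_1^2$.

All subscripts on the right lie between $1$ and $m+1$. Sum over $k$ and apply Cauchy–Schwarz for each fixed $j$:
$$h^2L\Phi\ge\Big(\frac2K-C\sum_{j\ge1}\eta^j\Big)\sum_{k=1}^{m+1}u_k^2 .$$
This is nonnegative for a small $\eta=\eta(d,K)$.

On the unit sphere $\Phi=u^2$, so the maximum principle gives $h^m|D^mu|\le\sup|u|$ in the ball. On $B(0,\frac12)$ we have $h\ge\frac{3\eta}{4(m+1)}$. Since $(m+1)^m\le e^mm!$, we may take $C_0=4/\eta$. ∎

## 3. Small cubes

Put $\varepsilon=1/(4d)$.

**Lemma 3.** *Let $m\ge1$, and let $f$ be real and smooth on $B(0,2)\subset\mathbb R^d$ with $|D^mf|\le4^{-m}m!$. Let $e_1,\dots,e_d$ be orthonormal, and suppose that $|f(a_j)|>2^{-m}$ at some points $a_j\in B(e_j,\varepsilon)$, $1\le j\le d$. Then $Z=Z_f\cap B(0,\varepsilon)$ satisfies $\mathcal H^{d-1}(Z)\le C(d)\,m$.*

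*Proof.* Suppose that the restriction of $f$ to a ray from $a_j$ has zeros $z_1,\dots,z_m\in Z$, repeated according to multiplicity. The interpolation remainder formula, that is, Rolle's theorem, gives
$$|f(a_j)|\le\frac{\sup|D^mf|}{m!}\prod_{i=1}^m|a_j-z_i|\le4^{-m}2^m,$$
a contradiction. So each such ray carries fewer than $m$ zeros in $Z$, counted with multiplicity.

In particular, $f$ vanishes to order less than $m$ at each $z\in Z$. Taking a nonzero derivative of lowest order shows that $z$ lies on one of the smooth hypersurfaces
$$\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\},\qquad|\alpha|<m.$$
Split $Z$ into finitely many disjoint Borel sets, each contained in one of these hypersurfaces. Let $\nu(z)$ be a unit normal to that hypersurface.

The radial projection $\pi_j(z)=(z-a_j)/|z-a_j|$ has tangential Jacobian
$$J_j(z)=\frac{|\nu\cdot(z-a_j)|}{|z-a_j|^d}\ge2^{-d}\big(|\nu\cdot e_j|-2\varepsilon\big).$$
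Since $\sum_j|\nu\cdot e_j|\ge1$, we get $\sum_jJ_j\ge2^{-d-1}$ on $Z$. The area formula, applied on each piece, yields
$$2^{-d-1}\mathcal H^{d-1}(Z)\le\sum_{j=1}^d\int_{\mathbb S^{d-1}}\#\big(Z\cap\pi_j^{-1}(\xi)\big)\,d\xi\le d\,m\,|\mathbb S^{d-1}|.\qquad∎$$

Until the end of Section 4, let $A$, $\Omega$ and the real solution $u$ be as in Theorem A. Assume that in $\Omega$
$$
A\ge K^{-1}I,\qquad|A|\le K,\qquad|D^kA|\le K\,k!\,\omega(k)^k\quad(k\ge1). \tag{3}
$$
We only consider cubes $Q$ for which the balls defining $N(Q)$ lie in $\Omega$.

**Lemma 4.** *There are $C_1,C_2\ge1$, depending only on $d$ and $K$, with the following property. If $Q$ has side $\ell$, $b\ge\max\{1,N(Q)\}$ and $\ell\,\omega(C_1b)\le1$, then*
$$\mathcal H^{d-1}(Z_u\cap Q)\le C_2\,b\,\ell^{d-1}.$$

*Proof.* Put $\rho=1/(4C_0)$ and fix a positive integer $J$ with $2^{1-J}\le\varepsilon\rho$. Let $m=\lceil2Jb\rceil$ and $C_1=4J$. Then $m+1\le C_1b$, so $\ell\,\omega(m+1)\le1$.

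Fix $x\in Q$ and normalize $\sup_{B(x,\ell)}|u|=1$. By (3), Lemma 2 applies to $y\mapsto u(x+\ell y)$. Hence $f(y)=u(x+\rho\ell y)$ satisfies $|D^mf|\le4^{-m}m!$ on $B(0,2)$.

Choose orthonormal vectors $e_j$ parallel to the edges of $Q$, with signs such that $x_j=x+\rho\ell e_j\in Q$. The ball $B(x_j,2\ell)$ contains $B(x,\ell)$. Using $N(Q)\le b$ at $x_j$ with the $J$ radii $\ell,\ell/2,\dots,2^{1-J}\ell$, we get
$$\sup_{B(e_j,\varepsilon)}|f|=\sup_{B(x_j,\varepsilon\rho\ell)}|u|\ge e^{-Jb}>2^{-m}.$$
Lemma 3 now gives $\mathcal H^{d-1}(Z_u\cap B(x,\varepsilon\rho\ell))\le C(d)\,m\,(\rho\ell)^{d-1}$. The cube $Q$ is covered by $C(d,K)$ such balls, and $m\le C_1b$. ∎

## 4. Large cubes

Fix $\ell_0\in(0,1]$ so small that $Q_0=[-\ell_0/2,\ell_0/2]^d$ lies in $B(0,R_0)$, the balls defining $N(Q_0)$ lie in $\Omega$, and
$$\ell_0\,\omega(2C_1N_0)\le1. \tag{4}$$
Let $p$, $\theta$ and $S$ be as in Theorem 1. Note that $S\ge1$.

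**Proposition 5.** *Let $\kappa,T\ge1$. If $N(Q_0)\le\kappa T$, then*
$$\mathcal H^{d-1}(Z_u\cap Q_0)\le C\,T^pS(T),$$
*with $C$ independent of $u$ and $T$.*

*Proof.* For $0<\ell\le\ell_0$ and $b>0$, let $F(\ell,b)$ be the supremum of $\ell^{1-d}\mathcal H^{d-1}(Z_u\cap Q)$ over cubes $Q\subset Q_0$ of side $\ell$ with $N(Q)\le b$. Put $F(\ell,b)=0$ if there is no such cube. Then $F$ is nondecreasing in $b$, and Lemma 4 says that
$$F(\ell,b)\le C_2b\qquad\text{if }b\ge1\text{ and }\ell\,\omega(C_1b)\le1. \tag{5}$$

Let $b\ge2N_0$ and $N(Q)\le b$. All $B_0^d$ subcubes of $Q$ have index at most $b$. By Theorem A, at most $\frac12B_0^{d-1}$ of them have index greater than $b/(1+c_0)$. Adding their nodal measures gives
$$F(\ell,b)\le\frac12F\Big(\frac{\ell}{B_0},b\Big)+\Big(B_0-\frac12\Big)F\Big(\frac{\ell}{B_0},\frac b{1+c_0}\Big)\qquad(b\ge2N_0). \tag{6}$$

**Step 1: induction on the scale.** Fix $\tau\ge C_1$ and put $E=B_0(2C_1)^{p-1}S(\tau)$. We claim that
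$$F(\ell,b)\le C_2\max\{b,\ E\ell^\theta b^p\}\qquad\text{for }0<\ell\le\ell_0,\ \ 1\le b\le\tau/C_1. \tag{7}$$
For $\ell\le1/\omega(\tau)$ this follows from (5). So it suffices to deduce (7) at scale $\ell$ from (7) at scale $\ell/B_0$.

By (5) we may assume $\ell\,\omega(C_1b)>1$, and then $b>2N_0$ by (4). Let $b'$ be either $b$ or $b/(1+c_0)$. Then $b'\ge b/2\ge1$, and
$$1\le\big(\ell\,\omega(C_1b)\big)^\theta\le S(\tau)\,\ell^\theta(C_1b)^{p-1}\le E\,(\ell/B_0)^\theta(b')^{p-1}.$$
Thus at $(\ell/B_0,b')$ the maximum in (7) equals its second entry. Substituting in (6),
$$F(\ell,b)\le C_2E\ell^\theta b^p\cdot B_0^{-\theta}G(p)\le C_2E\ell^\theta b^p .$$
This proves (7).

Put $F^*(b)=\sup_{0<\ell\le\ell_0}F(\ell,b)$. Taking $b=\tau/C_1$ in (7) gives
$$F^*(\tau/C_1)\le C\tau^pS(\tau). \tag{8}$$
This also holds for $1\le\tau<C_1$, because $F^*(1)\le C_2$ by (4) and (5).

**Step 2: removing the constants $\kappa$ and $C_1$.** Since $\tau$ is arbitrary in (8), $F^*$ is finite everywhere. For $b\ge2N_0$ we may therefore take the supremum over $\ell$ in (6) and move $\frac12F^*(b)$ to the left. For $b\le2N_0$, (4) and (5) give $F^*(b)\le2C_2N_0$. Hence for all $b>0$,
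$$F^*(b)\le(2B_0-1)\,F^*\Big(\frac b{1+c_0}\Big)+2C_2N_0 .$$
Apply this $i$ times, where $i$ is fixed with $(1+c_0)^i\ge\kappa C_1$. By (8),
$$\ell_0^{1-d}\,\mathcal H^{d-1}(Z_u\cap Q_0)\le F^*(\kappa T)\le CF^*(T/C_1)+C\le C\,T^pS(T).\qquad∎$$

## 5. Eigenfunctions

*Proof of Theorem 1.* By compactness it suffices to prove the bound in a neighbourhood of each point, chosen independently of $\phi$ and $\lambda$. Take a chart satisfying (1). After an affine change of coordinates, which only changes the constant in (1), the point is $0$ and $g(0)=I$. The usual lift $u(x,t)=e^{\sqrt\lambda\,t}\phi(x)$ solves
$$\operatorname{div}(A\nabla u)=0,\qquad A=\Psi(g):=\sqrt{\det g}\begin{pmatrix}g^{-1}&0\\0&1\end{pmatrix},\qquad A(0)=I.$$

We first check (3). Fix a small $\delta>0$ such that $\Psi$ is holomorphic and bounded on the complex matrices within distance $2\delta$ of $I$. Work in a small ball $\Omega\subset\mathbb R^d$ about $0$ on which $|g-I|<\delta$. There $A$ is bounded and uniformly positive definite.

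Let $P$ be the Taylor polynomial of $g$ of degree $k\ge1$ at $x$. By (1) and the monotonicity of $\omega$, on the complex polydisc of radius $\sigma/\omega(k)$ about $x$ we have
$$|P-g(x)|\le\sum_{j=1}^k(C\sigma)^j<\delta,$$
provided $\sigma>0$ is small, independently of $k$ and $x$. The derivatives of $A$ and $\Psi\circ P$ at $x$ agree up to order $k$. Cauchy's estimates therefore give $|D^kA|\le C\,k!\,(C\omega(k))^k$. So (3) holds after multiplying $\omega$ by a constant, which changes $S$ only by a constant factor.

Let $Q_0=Q'\times[-\ell_0/2,\ell_0/2]$ be as in Section 4. For $(x,t)\in Q_0$ and $0<r<\operatorname{diam}Q_0$,
$$\frac{\sup_{B((x,t),10dr)}|u|}{\sup_{B((x,t),r)}|u|}\le e^{10dr\sqrt\lambda}\,\frac{\sup_{B(x,10dr)}|\phi|}{\sup_{B(x,r)}|\phi|}\le e^{\kappa\sqrt\lambda}$$
for a constant $\kappa\ge1$. The last step uses Theorem B a bounded number of times, since $\Omega$ is small and coordinate balls are comparable to geodesic balls. Thus $N(Q_0)\le\kappa\sqrt\lambda$.

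Finally, $Z_u\cap Q_0=(Z_\phi\cap Q')\times[-\ell_0/2,\ell_0/2]$. The slicing inequality for Hausdorff measure [Ma, Theorem 7.7] states that $\int^*\mathcal H^{n-1}(X\cap\{t=s\})\,ds\le C\mathcal H^n(X)$ for every $X\subset\mathbb R^{n+1}$. Together with Proposition 5 for $T=\sqrt\lambda$, it gives
$$\ell_0\,\mathcal H^{n-1}(Z_\phi\cap Q')\le C\,\mathcal H^n(Z_u\cap Q_0)\le C\lambda^{p/2}S(\sqrt\lambda).$$
The measures $\mathcal H^{n-1}$ and $\mathcal H^{n-1}_g$ are comparable on $Q'$, so the proof is complete. ∎

The remaining statements of [Li, Theorems 2.1–2.3] follow by choosing $p$, $\theta$ and $\omega$. Note that $G$ is strictly decreasing and $1<G(1)<B_0$.

**The two endpoints.** Put
$$\theta_d=\frac{\log G(1)}{\log B_0}\in(0,1),\qquad P_d=\frac{\log(2B_0-1)}{\log(1+c_0)}>1,$$
so that $G(P_d)=1$. The choices $(p,\theta)=(1,\theta_d)$ and $(P_d,0)$ give
$$\mathcal H_g^{n-1}(Z_\phi)\le C\min\big\{\sqrt\lambda\,\omega(\sqrt\lambda)^{\theta_d},\ \lambda^{P_d/2}\big\}.$$

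**Gevrey metrics of order $s>1$.** Here $\mathcal M_k=(k!)^{s-1}$, so (1) holds with $\omega(t)=t^{s-1}$. The function $B_0^{(p-1)/(s-1)}-G(p)$ is strictly increasing, negative at $p=1$, and positive at both $p=s$ and $p=P_d$. It therefore has a unique zero $p_s$, which lies in $(1,\min\{s,P_d\})$. With $p=p_s$ and $\theta=(p_s-1)/(s-1)$ we have $S\equiv1$, so
$$\mathcal H_g^{n-1}(Z_\phi)\le C\lambda^{p_s/2}.$$

**Logarithmic weights.** If $\mathcal M_k=(\log(k+e))^{\beta k}$ with $\beta>0$, take $\omega(t)=(\log(t+e))^\beta$ and $(p,\theta)=(1,\theta_d)$. Then
$$\mathcal H_g^{n-1}(Z_\phi)\le C\sqrt\lambda\,(\log(\lambda+e))^{\beta\theta_d}.$$
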